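# New Exclusion Limits on Dark Gauge Forces from 800 GeV Beam-Dump Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Published data of the DONuT experiment, taken in 1997 behind an 800 GeV proton beam dump, are used to constrain a dark photon decaying into $e^+e^-$. The ratio of beam energy to baseline is 19 times that of $\nu$-CAL I and 1.5 times that of FASER, which gives access to shorter lifetimes. We derive a closed-form lower bound on the signal from $\pi^0$ decay and proton bremsstrahlung. Assuming that the published selection efficiency for electrons also applies to energetic pairs, the excluded region at 90% C.L. reaches $\epsilon=1.0\times10^{-4}$, $5.5\times10^{-5}$ and $2.1\times10^{-5}$ at masses of 30, 50 and 100 MeV. Between 25 and 100 MeV this extends the strongest existing limit, the 2026 FASER result, by an estimated 20–40% in $\epsilon^2$.

## 1 Introduction

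A massive $U(1)$ gauge boson $\gamma'$ can couple to ordinary matter through kinetic mixing with the photon [1]. After diagonalization its Lagrangian is

$$
{\cal L}={\cal L}_{\rm SM}-\tfrac14X_{\mu\nu}X^{\mu\nu}+\tfrac12m^2X_\mu X^\mu+\epsilon\,e\,J^\mu_{\rm em}X_\mu . \tag{1}
$$

We consider the minimal model, in which the $\gamma'$ decays only into Standard Model particles.

Blümlein and Brunner constrained this model with the 70 GeV beam-dump data of $\nu$-CAL I. They first used $\pi^0$ decay [2] and then proton bremsstrahlung [3], reaching $m=624$ MeV. Related limits come from electron beam dumps [4], from CHARM and later re-analyses of proton beam dumps [5], and from NA62 [6]. Searches for prompt decays cover $\epsilon$ above several times $10^{-4}$ [7], and NA64 covers part of the intermediate range below about 25 MeV [8]. At higher masses a gap remains between the prompt and the beam-dump limits; see [9] for a review.

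The lower boundary of this gap is now set by FASER [10]. With 177 fb$^{-1}$ it excludes a region spanning $m\sim10$–200 MeV and $\epsilon\sim2\times10^{-6}$–$3\times10^{-4}$. The collaboration reports this as the leading limit for $m\sim15$–155 MeV.

It is well known that the largest coupling accessible to a beam dump depends only logarithmically on the exposure. It is governed by the ratio of energy to baseline [4, 11]. This ratio is 1.1 GeV/m for $\nu$-CAL I, about 5 GeV/m for NA62 and 14 GeV/m for FASER. For the tau-neutrino experiment DONuT it is 21 GeV/m.

In this note we apply the strategy of Refs. [2, 3] to the DONuT search for isolated forward electrons [12]. That search has been reused for neutrino transition moments [13], but to our knowledge not for dark photon decays. We derive the production rates and the decay probability, describe the data, and then obtain the limits and compare them with FASER. All numbers follow from the formulae given, and no simulation is used.

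## 2 Production Rates

We count only the first inelastic interaction of each proton, at $E_p=800$ GeV. A $\gamma'$ is accepted if it is emitted within 6.3 mrad of the beam axis (Section 4). Secondary interactions and decays of heavier mesons would add to the signal and are left out.

### 2.1 Decay of neutral pions

Bonesini et al. [14] fitted the pion yields measured in 400 and 450 GeV $p$–Be collisions, with an accuracy of about 10%. With $x=E_\pi/E_p$ and $p_\perp$ in GeV, their fit is

$$
E\frac{d^3\sigma_{\pi^+}}{dp^3}=62.3\,\frac{\rm mb}{{\rm GeV}^2}\,(1-x)^{3.45}(1+1.57x)\,x^{-0.517}\,(1+a'p_\perp+b'p_\perp^2)\,e^{-a'p_\perp}. \tag{2}
$$

Here $a'=6.10\,x^{-0.153}$ and $b'=\frac12(6.10)^2x^{-0.478}$. The charge ratio is $\pi^+/\pi^-=\rho(x)=1.05(1+x)^{2.65}$. The dependence on the target nucleus is $A^{\kappa}$, with [14, 15]

$$
\kappa=(0.74-0.55x+0.26x^2)(0.98+0.21p_\perp^2). \tag{3}
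$$

We use Feynman scaling to pass to 800 GeV, and the isospin relation $\pi^0=(\pi^++\pi^-)/2$. We evaluate $\kappa$ at $p_\perp=0$, which lowers the yield, and take 1.7 b for the absorption cross section on tungsten [16]. The integral of the $p_\perp$-dependent factors in (2) over $d^2p_\perp$ is $6\pi\,x^{0.306}(1+x^{-0.172})/6.10^2$. With $A_{\rm W}/A_{\rm Be}=20.4$, the $\pi^0$ spectrum per interaction becomes

$$
x\frac{dn}{dx}=0.01856\,(1-x)^{3.45}(1+1.57x)\,(x^{-0.211}+x^{-0.383})\,\frac{1+\rho^{-1}}{2}\,20.4^{\kappa}\equiv R(x)(1-x)^4 . \tag{4}
$$

The function $R$ takes the following values:

| $x$ | 1/3 | 0.4 | 0.5 | 0.6 | 0.7 | 0.8 | 0.9 |
|---|---|---|---|---|---|---|---|
| $R(x)$ | 0.401 | 0.385 | 0.379 | 0.392 | 0.431 | 0.517 | 0.740 |

We therefore use the lower envelope

$$
\frac{dn}{dx}\ge c\,\frac{(1-x)^4}{x},\qquad c=0.35,\qquad \tfrac13\le x\le1 . \tag{5}
$$

With $r=m^2/m_\pi^2$, the branching ratio into a dark photon is [17]

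$$
{\rm Br}(\pi^0\to\gamma\gamma')=2\epsilon^2(1-r)^3B,\qquad B={\rm Br}(\pi^0\to\gamma\gamma)=0.988 . \tag{6}
$$

The decay is isotropic, so $z=E_{\gamma'}/E_\pi$ is uniform on $[r,1]$. We keep only $z\ge z_0=\max(r,\frac12)$.

The angle between the $\gamma'$ and the pion satisfies

$$
\theta^2=\frac{m_\pi^2}{E_\pi^2}\,\frac{(1-z)(z-r)}{z^2}\le\frac{m_\pi^2}{E_\pi^2}.
$$

The $\gamma'$ is thus accepted whenever the pion has $p_\perp+m_\pi\le5.04\,x$ GeV. For $x\ge\frac13$ this includes all $p_\perp\le1.54$ GeV. Less than 1% of the distribution (2) lies outside, which is covered by the margin in (5).

### 2.2 Proton bremsstrahlung

Later work [18, 19] replaced the radiator of Ref. [3] by a quasi-real splitting function with a factor that suppresses far off-shell protons. FASER uses this approach [10], and we adopt its Dirac term, with the time-like form factor set to one. For $z=E_{\gamma'}/E_p$ and proton mass $M$,

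$$
\frac{dN}{dz\,dp_\perp^2}=\frac{\alpha\epsilon^2}{2\pi}\,\frac{\sigma(s')}{\sigma(s)}\,K^2\left[\frac{1+(1-z)^2}{zH}-\frac{z(1-z)(2M^2+m^2)}{H^2}\right], \tag{7}
$$

$$
H=p_\perp^2+(1-z)m^2+z^2M^2,\qquad K=\frac{\Lambda^4}{\Lambda^4+(H/z)^2}.
$$

We take the central value $\Lambda=1.5$ GeV and keep $0.5\le z\le0.9$. Both the $\gamma'$ and the remaining proton are then highly relativistic. The absorption cross section of a heavy nucleus is nearly constant at these energies [16], and we set $\sigma(s')/\sigma(s)=0.9$. The acceptance includes all $p_\perp\le2.5$ GeV, and the contribution from beyond is below 0.1%.

Substituting $v=H/z$, and writing $\xi=[zM^2+(1-z)m^2/z]/\Lambda^2$, one obtains

$$
\frac{dN}{dz}=0.9\,\frac{\alpha\epsilon^2}{2\pi}\,I(z),\qquad I=\frac{1+(1-z)^2}{z}\,\Phi_1-(1-z)(2M^2+m^2)\,\Phi_2, \tag{8}
$$

$$
\Phi_1=\int\frac{K^2dv}{v}=\frac12\left[\ln(1+\xi^{-2})-\frac1{1+\xi^2}\right],
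$$

$$
\Phi_2=\int\frac{K^2dv}{v^2}=\frac1{\Lambda^2}\left[\frac1\xi-\frac32\,{\rm arccot}\,\xi+\frac{\xi}{2(1+\xi^2)}\right].
$$

The product $zI(z)$ depends little on the mass:

| $z$ | 0.5 | 0.6 | 0.7 | 0.8 | 0.9 |
|---|---|---|---|---|---|
| $zI$ for $m=0$ | 0.847 | 0.719 | 0.644 | 0.603 | 0.583 |
| $zI$ for $m=150$ MeV | 0.827 | 0.704 | 0.634 | 0.597 | 0.580 |

For $m\le150$ MeV it follows that

$$
\frac{dN}{dz}\ge\frac{b_0\,\epsilon^2}{z},\qquad b_0=6.0\times10^{-4},\qquad 0.5\le z\le0.9 . \tag{9}
$$

The radiator of Ref. [3] gives a larger flux. At $z=0.7$, $m=0$ and $p_\perp\le1$ GeV it yields 1.45 in place of $I=0.92$. Since the bremsstrahlung rate is model dependent, we also quote limits without it.

## 3 The Detection Process

For $10\ {\rm MeV}\le m<2m_\mu$ the $\gamma'$ decays into $e^+e^-$ with width $\Gamma=\alpha\epsilon^2m/3$. Its absorption in the shield is negligible at the couplings considered.

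Let $L$ be the distance from the production point to the downstream end of the fiducial volume. A $\gamma'$ of energy $yE_p$ has a decay length $\lambda$ given by

$$
\frac L\lambda=\frac uy,\qquad u=\frac{\alpha\epsilon^2m^2L}{3E_p}. \tag{10}
$$

Suppose the detector has layers of thickness $\ell_i$, in which a decay is selected with efficiency $\eta_i$, and define $\ell_{\rm eff}=\sum_i\eta_i\ell_i$. Throughout these layers the decay density is at least $\lambda^{-1}e^{-L/\lambda}$. The probability of a selected decay therefore obeys

$$
w_{\rm dec}\ge\frac{\ell_{\rm eff}}{L}\,\frac uy\,e^{-u/y}. \tag{11}
$$

We now fold (11) with the two spectra, for $N_p$ protons on the dump, and set $N_0=N_p\ell_{\rm eff}/L$.

**Bremsstrahlung.** Here $y=z$. The product of (9) and (11) is a total derivative, so

$$
N_{\rm br}\ge N_0\,\epsilon^2\,b_0\left(e^{-u/0.9}-e^{-2u}\right). \tag{12}
$$

**Pion decay.** Here $y=xz$. Put $t=1/x-1$ and $a=u(1+t)$. The $z$ integral gives exponential integrals:

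$$
N_\pi\ge N_0\,\epsilon^2\,2Bc\,(1-r)^2\,u\int_0^2dt\,\frac{t^4}{(1+t)^4}\left[E_1(a)-E_1(a/z_0)\right]. \tag{13}
$$

The function $e^aE_1(a)$ is decreasing and exceeds $1/(1+a)$. Moreover $1+a\le(1+u)(1+t)$. Hence

$$
E_1(a)-E_1(a/z_0)\ge\frac{e^{-a}-e^{-a/z_0}}{(1+u)(1+t)} .
$$

From $1+t\le2e^{(t-1)/2}$ we have $(1+t)^{-5}\ge\frac1{32}e^{5/2}e^{-5t/2}$. The remaining integral is elementary, with the result

$$
N_\pi\ge N_0\,\epsilon^2\,\tfrac32e^{5/2}Bc\,(1-r)^2\,\frac{u}{1+u}\left[g(u)-g(u/z_0)\right], \tag{14}
$$

$$
g(v)=\frac{e^{-v}}{(v+5/2)^5}\left[1-e^{-(2v+5)}\sum_{j=0}^4\frac{(2v+5)^j}{j!}\right].
$$

At fixed mass, each energy $y\le1$ contributes to the folded rate in proportion to $u^2e^{-u/y}$. This decreases with $u$ for $u\ge2$. An excluded point with $u>2$ therefore excludes all smaller couplings down to at least $u=2$.

## 4 The Experiment and Its Data

DONuT stopped $N_p=3.54\times10^{17}$ protons in a tungsten dump 1 m long [20, 21]. The detector stood 36 m downstream, behind sweeping magnets, a passive shield and a veto wall. We use $L=38$ m to allow for the lengths of the dump and of the target station. Then

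$$
u=0.5855\left(\frac{\epsilon}{10^{-5}}\right)^2\left(\frac{m}{100\ {\rm MeV}}\right)^2 . \tag{15}
$$

The target consisted of up to four steel and emulsion modules of area $50\times50$ cm$^2$, interleaved with scintillating fibres. A spectrometer and a lead-glass calorimeter followed. The average mass of the modules was 261 kg [21]. Including the upstream lead wall, the target mass was 554 kg [12].

The search of Ref. [12] required:

- a vertex in a module, within 24 cm of its centre horizontally;
- no identified muon, hadron or nuclear break-up;
- an identified electron within 30 mrad of the beam direction;
- no track at more than 500 mrad.

The vertex condition gives the angular acceptance $0.24/38=6.3$ mrad used above.

One event passed these cuts, with an expected background of 2.3 events. The overall efficiency for neutrino–electron scattering through a magnetic moment was $(9.0\pm0.6)\%$. It includes a trigger efficiency of 26.8%.

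The dark photons counted in Section 2 have energies above 130 GeV and decay into pairs with opening angles of order a milliradian or less. Such a pair starts a single forward electromagnetic shower. To convert the data into a limit we make the following assumption.

> **(E)** A collinear $e^+e^-$ pair of more than 130 GeV, created in the target, is selected with at least the efficiency published for single electrons.

There are good reasons to expect this. The published 9% is an average over a $1/T$ recoil spectrum starting at 0.1 GeV, for which many showers die out before the last trigger plane. For the energetic electrons of $\nu_e$ charged-current events, DONuT quotes a trigger efficiency of 0.98 [20]. In that analysis the efficiency after filtering and scanning is 0.73, and the electron-tagging efficiency is 0.80. The product of the last two numbers is six times the value we use.

On the other hand, energetic showers from the upstream modules can overload the fibre tracker. They may also fail the vetoes on heavily ionizing or wide-angle tracks. Ref. [12] lists no upper cut on the shower energy, but it does not give the efficiency as a function of energy. We therefore cannot derive (E), and Section 5 shows how far it can be relaxed.

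The densest module design alternates 1 mm of steel with 0.2 mm of emulsion and 0.2 mm of plastic [20]. Its mean density is at most 6.4 g/cm$^3$. The total thickness of the modules is thus at least

$$
\frac{261\ {\rm kg}}{2500\ {\rm cm}^2\times6.4\ {\rm g/cm}^3}=16.3\ {\rm cm}.
$$

With an efficiency of 9% this gives

$$
\ell_{\rm eff}=1.5\ {\rm cm},\qquad N_0=1.40\times10^{14}. \tag{16}
$$

As a check, the efficiency-weighted mass of the whole target is $0.09\times554$ kg. Spread over the area of the modules, it corresponds to 1.8 cm even at the density of lead. Decays in the gaps between the modules are not counted.

## 5 Results

### 5.1 Exclusion limits

As in Ref. [3] we use the CL$_s$ prescription [22]. For one observed event, a signal $s$ and a background $b$,

$$
{\rm CL}_s=e^{-s}\,\frac{1+b+s}{1+b}. \tag{17}
$$

With $b=2.3$ this excludes $s>2.94$ at 90% C.L. and $s>3.75$ at 95% C.L. We require three events, so that our confidence level matches that of FASER. The observed event deposited only 20 GeV in the calorimeter, but we count it as a candidate.

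Combining (12), (14) and (16), the expected signal satisfies

$$
\boxed{N_{\rm sig}\ge1.40\times10^{14}\,\epsilon^2\left\{6.32\,(1-r)^2\frac{u}{1+u}\left[g(u)-g(u/z_0)\right]+6.0\times10^{-4}\left(e^{-u/0.9}-e^{-2u}\right)\right\}} \tag{18}
$$

for $10\le m\le150$ MeV. The first term is absent for $m>m_\pi$. Under (E), every point at which the right-hand side reaches 3 is excluded at 90% C.L.

For example, at $m=50$ MeV and $\epsilon=5.5\times10^{-5}$ one has $u=4.428$, $r=0.137$, $g(u)=7.46\times10^{-7}$ and $g(2u)<10^{-9}$. The two terms in braces are $2.86\times10^{-6}$ and $4.29\times10^{-6}$. The prefactor is $4.23\times10^5$, which gives 3.0 events.

Table 1 lists the upper edge $\epsilon_{\max}$ of the excluded region, together with two variants. The first omits bremsstrahlung. The second replaces the trigger efficiency 0.268 by its high-energy value 0.98, which is a stronger assumption than (E).

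**Table 1.** Largest excluded couplings at 90% C.L., in units of $10^{-5}$. The values of $u$, $N_\pi$ and $N_{\rm br}$ refer to $\epsilon_{\max}$.

| $m$ (MeV) | $\epsilon_{\max}$ | $u$ | $N_\pi$ | $N_{\rm br}$ | $\pi^0$ only | trigger 0.98 |
|---|---|---|---|---|---|---|
| 10 | **35.8** | 7.50 | 0.54 | 2.57 | 32.5 | 38.5 |
| 20 | **16.2** | 6.15 | 0.84 | 2.37 | 14.9 | 17.8 |
| 30 | **10.1** | 5.38 | 1.05 | 2.16 | 9.3 | 11.2 |
| 50 | **5.50** | 4.43 | 1.21 | 1.81 | 5.05 | 6.2 |
| 70 | **3.58** | 3.68 | 1.33 | 1.74 | 3.25 | 4.1 |
| 100 | **2.10** | 2.58 | 1.21 | 1.89 | 1.80 | 2.6 |
| 150 | – | – | – | – | – | 1.4 |

At 95% C.L. the values of $\epsilon_{\max}$ decrease by at most 5%.

### 5.2 Comparison with existing limits

In Ref. [3] a $\gamma'$ of at most 60 GeV has to travel 64 m. Its survival probability is then at most $e^{-22.4u}$, which is below $e^{-57}$ along the new edge. The $\nu$-CAL I data have no sensitivity there.

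In the mass range of Table 1 the limit to surpass is that of FASER. Its largest excluded coupling is $\epsilon\sim3\times10^{-4}$, reached at $m\sim10$ MeV [10]. We obtain $3.6\times10^{-4}$ at this mass. We have not used the tabulated FASER contour. For the other masses we estimate it from the published experimental parameters, as follows.

FASER corresponds to $1.42\times10^{16}$ inelastic collisions with 6.8 TeV beams. Decays can be selected over at most 4 m, at a distance of at least 475 m. For perfect acceptance and efficiency this gives

$$
N_0^F=1.2\times10^{14},\qquad u_F=1.47\,u . \tag{19}
$$

The two prefactors $N_0$ are nearly equal. For a common scaled spectrum, DONuT therefore reaches couplings larger by about $\sqrt{1.47}=1.21$. The softer meson spectrum from tungsten reduces this gain somewhat.

To include that effect we assign generous fluxes to FASER:

- For pions we use the shape (5) at all $x$, with $c_\pi=1.5$. The beryllium fit (2) corresponds to 0.6–1.1 for $\frac13\le x\le0.8$.
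- For $\eta$ mesons we use the same shape with $c_\eta=0.6$. The LHCf data give about 0.1. The EPOS-LHC generator used by FASER gives 0.14–0.6 for $0.37<x<0.79$ [23].
- For bremsstrahlung we use (8) up to $z=1$, without the factor 0.9, and bound it by $I(z)\le0.58/z^2$.

For the meson terms we apply $aE_1(a)\le e^{-a}$ and $t^4/(1+t)^5\le0.035\,t^2$. The yield is then at most

$$
N_F=N_0^F\epsilon^2e^{-u_F}\left[\frac{0.07\,A_F}{u_F^3}+6.8\times10^{-4}\left(1+\frac1{u_F}\right)\right], \tag{20}
$$

$$
A_F=2.96\,(1-r)^2+0.47\,(1-m^2/m_\eta^2)^2 .
$$

FASER observed no event, so its limit corresponds to about 2.3 signal events. At its quoted end point, $m=10$ MeV and $\epsilon=3\times10^{-4}$, Eq. (20) gives 6.0. It thus overestimates the yield, as intended.

We define the estimated FASER edge $\epsilon_F$ by $N_F=6.0$. This normalization absorbs the true acceptance and differences in the flux model. At 150 MeV it gives $\epsilon_F=1.05\times10^{-5}$. This agrees with the other quoted end of FASER's leading range, $\epsilon\sim10^{-5}$ at about 155 MeV.

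**Table 2.** Comparison with FASER. Couplings are in units of $10^{-5}$.

| $m$ (MeV) | $N_F$ at $\epsilon_{\max}$ | $\epsilon_F$ | $\epsilon_{\max}/\epsilon_F$ | bound (18) at $\epsilon_F$ |
|---|---|---|---|---|
| 10 | 0.23 | 30 | 1.19 | 33 |
| 20 | 0.40 | 13.7 | 1.18 | 22 |
| 30 | 0.55 | 8.6 | 1.17 | 17 |
| 50 | 0.79 | 4.7 | 1.17 | 12 |
| 70 | 1.2 | 3.1 | 1.15 | 8.6 |
| 100 | 2.6 | 1.92 | 1.09 | 4.6 |

Up to 70 MeV, FASER would expect well below 2.3 events on the new edge even with these fluxes and a perfect detector. At 100 MeV the improvement relies on the normalization to the published end point.

Below about 25 MeV the additional strip overlaps with the NA64 limit [8]. Between 25 and 100 MeV it has not been excluded before. The gain there is 9–18% in $\epsilon$, or about 20–40% in $\epsilon^2$. With the high-energy trigger efficiency it would be about 30% in $\epsilon$ and would extend to 150 MeV.

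### 5.3 Dependence on the assumptions

The last column of Table 2 measures the margin in normalization. At 30, 50 and 70 MeV the signal could be smaller by factors of 5.6, 3.9 and 2.9 before the gain over FASER disappears. Equivalently, a new region remains excluded at these masses if the efficiency for energetic pairs exceeds 1.6%, 2.3% and 3.2%.

The uncertainties of the pion fit (10%), the proton number (5%) and the published efficiency (7%) are much smaller than these factors. The improvement does not depend on the bremsstrahlung model either: pion decay alone gives an edge above $\epsilon_F$ for all tabulated masses up to 70 MeV.

## 6 Conclusions

We have used the DONuT search for forward electrons to constrain the decay $\gamma'\to e^+e^-$ of dark photons produced by 800 GeV protons. The expected signal from $\pi^0$ decay and proton bremsstrahlung is bounded from below by the closed expression (18).

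The excluded region reaches $\epsilon=1.0\times10^{-4}$ at 30 MeV and $2.1\times10^{-5}$ at 100 MeV. It extends the $\nu$-CAL I limits [2, 3] towards larger couplings, though not towards larger masses. For 25–100 MeV it also passes the 2026 FASER limit and narrows the gap to the searches for prompt decays.

The result is conditional on the efficiency assumption (E), and the size of the gain over FASER rests on our estimate of its contour. A determination of the DONuT efficiency for showers of several hundred GeV would test (E). Including decays between the modules could strengthen the limit further.

## References

[1] B. Holdom, Phys. Lett. B 166 (1986) 196.

[2] J. Blümlein and J. Brunner, Phys. Lett. B 701 (2011) 155, arXiv:1104.2747.

[3] J. Blümlein and J. Brunner, Phys. Lett. B 731 (2014) 320, arXiv:1311.3870.

[4] J. D. Bjorken, R. Essig, P. Schuster and N. Toro, Phys. Rev. D 80 (2009) 075018; S. Andreas, C. Niebuhr and A. Ringwald, Phys. Rev. D 86 (2012) 095019.

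[5] S. N. Gninenko, Phys. Lett. B 713 (2012) 244; Y.-D. Tsai, P. deNiverville and M. X. Liu, Phys. Rev. Lett. 126 (2021) 181801; Y. Kyselov and M. Ovchynnikov, arXiv:2409.11096.

[6] NA62 Collaboration, Phys. Rev. Lett. 133 (2024) 111802, arXiv:2312.12055.

[7] BaBar Collaboration, Phys. Rev. Lett. 113 (2014) 201801; NA48/2 Collaboration, Phys. Lett. B 746 (2015) 178.

[8] NA64 Collaboration, Phys. Rev. D 101 (2020) 071101.

[9] A. Caputo and R. Essig, arXiv:2603.08430.

[10] FASER Collaboration, *An Expanded Search for Dark Photons with FASER at the LHC*, arXiv:2612.35105.

[11] J. L. Feng, I. Galon, F. Kling and S. Trojanowski, Phys. Rev. D 97 (2018) 035001.

[12] R. Schwienhorst et al. (DONuT Collaboration), Phys. Lett. B 513 (2001) 23, hep-ex/0102026.

[13] P. Coloma, P. A. N. Machado, I. Martinez-Soler and I. M. Shoemaker, Phys. Rev. Lett. 119 (2017) 201804.

[14] M. Bonesini, A. Marchionni, F. Pietropaolo and T. Tabarelli de Fatis, Eur. Phys. J. C 20 (2001) 13, hep-ph/0101163.

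[15] D. S. Barton et al., Phys. Rev. D 27 (1983) 2580.

[16] A. S. Carroll et al., Phys. Lett. B 80 (1979) 319.

[17] B. Batell, M. Pospelov and A. Ritz, Phys. Rev. D 80 (2009) 095024.

[18] S. Foroughi-Abari and A. Ritz, Phys. Rev. D 105 (2022) 095045.

[19] S. Foroughi-Abari, P. Reimitz and A. Ritz, Phys. Rev. D 112 (2025) 015030.

[20] K. Kodama et al. (DONuT Collaboration), Phys. Rev. D 78 (2008) 052002, arXiv:0711.0728.

[21] DONuT Collaboration, *Observation of tau neutrino charged-current interactions*, hep-ex/0105042.

[22] G. Zech, Nucl. Instrum. Meth. A 277 (1989) 608.

[23] O. Adriani et al. (LHCf Collaboration), arXiv:2305.06633, Tables 3 and 4.
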